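# POINTS MISSED BY POLYNOMIAL MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial self-map of degree $d$ of the complex plane misses at most $d(d-1)/2$ isolated points, and this bound is attained for every even $d\ge 6$. In dimension $n$ the maximum is asymptotic to $d^{n(n-1)}/n!$.

## Section 1: Introduction

Let $F:\mathbb C^n\to\mathbb C^n$, with $n\ge2$, be a polynomial map whose jacobian determinant $J$ is not identically zero. A point is **missed** if it is not in the image of $F$. Let $\Omega=\Omega(F)$ be the finite set of isolated points of $\mathbb C^n\setminus F(\mathbb C^n)$. Let $M_n(d)$ be the largest value of $|\Omega(F)|$ among maps whose components have degree at most $d$.

Jelonek [J2] proved that $M_2(d)\le(d-1)^2$. El Hilany [EH] constructed plane maps of degree $2m+2$ with $2m$ isolated missed points, and proved the bound $6d$ for a generic family of maps with given supports. As far as we know, it has remained open whether $M_2(d)$ grows linearly or quadratically. We prove that
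$$M_2(d)\le\binom d2\ \text{ for all }d,\qquad\text{with equality for all even }d\ge6 .$$
For odd $d\ge3$ our examples fall one short of this bound, and we do not decide between the two possible values. In each fixed dimension we prove that
$$M_n(d)=\frac{d^{n(n-1)}}{n!}\,\bigl(1+O(1/d)\bigr).$$
In all our examples the whole complement of the image is finite.

The proofs rest on a dichotomy. A point of $\Omega$ is either a limit of critical values, or a point of multiplicity at least $n$ on the hypersurface of asymptotic values. In the plane we count points of the first kind by placing the Puiseux roots of $J$ on a tree. This technique is due to Kuo and Lu [KL] for derivatives, and to Abhyankar and Assi [AA] for jacobians of meromorphic curves. Section 2 establishes the dichotomy. Sections 3 to 5 prepare the plane case, and Sections 6 and 7 contain the theorems and the examples.

## Section 2: Asymptotic Values

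Let $F$ have degree at most $d$. An **asymptotic value** of $F$ on a closed subvariety $V\subset\mathbb C^n$ is a finite limit of $F(z_k)$, where $z_k\in V$ and $z_k\to\infty$. Every point of $\overline{F(V)}\setminus F(V)$ is such a value. Let $S$ be the set of asymptotic values on $\mathbb C^n$. It contains all missed points, and $F$ is proper over its complement. By [J1], $S$ is empty or a hypersurface.

The degree of an algebraic set means the sum of the degrees of its components. We freely use Bézout's inequality for this degree [Fu, §12.3].

**Lemma (AV1).** *If $V$ is irreducible of dimension $k\ge1$, the asymptotic values on $V$ lie in an algebraic set of dimension at most $k-1$ and degree at most $kd^{k-1}\deg V$. Moreover $\deg S\le d^{n-1}$.*

*Proof.* Take the closure of the graph of $F|_V$ in $\mathbb P^n\times\mathbb P^n$, with hyperplane classes $H$ and $L$. The asymptotic values lie in the second projection of the divisor at infinity of the first factor, which has class $H$. If a component $E$ of this divisor has a $j$-dimensional projection, that projection has degree at most $E\cdot L^jH^{k-1-j}$. For fixed $j$ these degrees add up to at most $L^jH^{k-j}\le d^j\deg V$. Both assertions follow. ∎

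Let $U$ be the complement of the closure of $F(\{J=0\})$. For $w\in U$ put $\nu(w)=|F^{-1}(w)|$ and $m(w)=\operatorname{mult}_wS$. For an irreducible variety $Z$ meeting $U$, let $\nu(Z)$ and $m(Z)$ be the values at a general point of $Z$.

**Lemma (AV2).** *Each $w_0\in U$ has a neighborhood in which $m(w)=m(w_0)$ implies $\nu(w)\le\nu(w_0)$.*

*Proof.* In general linear coordinates choose a closed polydisc $\Delta'\times\Delta\subset U$ about $w_0$, with $\dim\Delta=1$, such that $S$ avoids $\Delta'\times\partial\Delta$ and meets each disc $\{w'\}\times\Delta$ with total multiplicity $m(w_0)$.

Suppose that $w_k\to w_0$, with $m(w_k)=m(w_0)$ and $\nu(w_k)>\nu(w_0)$. The disc through $w_k$ contains no other point of $S$. So $F$ is an unramified covering over this disc punctured at $w_k$, and every point of $F^{-1}(w_k)$ extends to a holomorphic section over the whole disc. This gives $\nu(w_0)+1$ disjoint sections.

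Their boundary values lie in the compact set $F^{-1}(\Delta'\times\partial\Delta)$. By the maximum principle, a subsequence converges to sections over the disc through $w_0$. The limits have distinct values at $w_0$, because $F$ is locally injective over $U$. This contradicts the definition of $\nu(w_0)$. ∎

**Lemma (AV3).** *If $q\in\Omega\cap U$ lies on an irreducible variety $Z$, then $m(q)\ge m(Z)+\dim Z$. In particular $m(q)\ge n$.*

*Proof.* We use induction on $\dim Z$, and may assume it positive. Since $q$ is isolated among the missed points, $\nu(Z)\ge1$. Let $\widetilde Z$ be the normalization of an affine neighborhood of $q$ in $Z\cap U$, and let $Y\to\widetilde Z$ be the pullback of $F$. Then $Y$ is affine, and étale over $\widetilde Z$.

By Zariski's Main Theorem, $Y$ is a dense open subset of a normal $\overline Y$ which is finite over $\widetilde Z$. The fibers of $\overline Y$ are nonempty and have at most $\nu(Z)$ points. Since $Y$ is affine, $\overline Y\setminus Y$ has pure codimension one, and it contains all points over $q$. A component through one of these points projects to a variety $Z_1\ni q$ with $\dim Z_1=\dim Z-1$ and $\nu(Z_1)<\nu(Z)$. By (AV2), $m(Z_1)>m(Z)$. Now apply the induction hypothesis to $Z_1$. ∎

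## Section 3: Resultants

In Sections 3 to 6 we take $n=2$ and $F=(P,Q)$ of degree exactly $d$. Let $\mu$ be the number of points of a general fiber, and let $s=\deg S$. Except in the examples, $(x,y)$ are general linear coordinates. The **roots** of a polynomial in $x,y$ are its roots $y(x)$, with multiplicity, in the field of Puiseux series in $1/x$.

**Lemma (RE1).** *There is a polynomial $R(w,x)=\sum R_k(w)x^k$, with $\deg R_k\le d-1$ for $k\ge1$, such that the zeros of $R(w,\cdot)$ are the $x$-coordinates of the points of $F^{-1}(w)$. When this fiber is finite, the multiplicities agree.*

*Proof.* After a linear change in the target, $P$ is monic of degree $d$ in $y$, and $\deg_yQ<d$. Take the resultant $R=\prod_i(w_2-Q(x,y_i))$, where the $y_i$ are the solutions of $P(x,y)=w_1$. For fixed $x$ and large $w$ we have $y_i=O(|w|^{1/d})$. Hence $R-w_2^d$ has degree less than $d$ in $w$. ∎

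Thus $w$ is missed exactly when $R(w,\cdot)$ is a nonzero constant. If a line contains $d$ missed points, then all $R_k$ with $k\ge1$ vanish on it, and almost all its points are missed. Therefore
$$\text{a line contains at most }d-1\text{ points of }\Omega.\tag{RE2}$$
By (AV3), a point of $\Omega$ which is smooth on $S$ is an asymptotic value on $\{J=0\}$. That is,
$$\text{each point of }\Omega\setminus\operatorname{Sing}S\text{ is the limit of }F\text{ along a root of }J.\tag{RE3}$$
We call this limit the **value** of the root.

**Lemma (RE4).** *If $s\le d-2$ then $|\Omega|\le\binom d2$.*

*Proof.* We may assume $s\ge1$. The curve $S$ has at most $\binom s2$ singular points, with equality only for $s$ lines in general position. So (RE3) gives
$$|\Omega|\le\binom s2+2d-2\le\binom d2+1.$$
If equality holds throughout, then $S$ consists of $d-2$ lines, and $\Omega$ consists of all their intersections and $2d-2$ other points. But each line contains $d-3$ intersections, so by (RE2) there are at most $2(d-2)$ other points. ∎

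## Section 4: Trees

Blow up the base points of $F$ at infinity, and no other points, to get a morphism $\overline F:X\to\mathbb P^2$. The boundary $X\setminus\mathbb C^2$ is a tree of rational curves. Let $O$ be the original line at infinity. For a boundary component $E$, let $b_E$ be the pole order of $x$ along $E$, and let $n_E$ be the degree on $E$ of the pullback of a line. Then
$$\sum b_En_E=d.$$
Some component maps onto the line at infinity, and every component of $S$ comes from a boundary component. Hence $s\le d-1$.

**For the rest of this Section and in Section 5 we assume $s=d-1$.** Then exactly one component $V$ maps onto the line at infinity, and $b_V=n_V=1$. The other components with $n_E>0$ are called **dicritical**. They have $b_E=1$, and they map birationally onto the distinct components $S_E$ of $S$, with $\deg S_E=n_E$.

An exceptional curve on which nothing is blown up has $n_E>0$, and hence $b_E=1$. It follows that no intersection of two boundary components is ever blown up. So each component $E$ is the line $t=0$ in a chart
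$$x=1/t,\qquad y=z(x)+\xi x^{\rho},$$
where $\rho=\rho(E)\le1$ is an integer and $z$ is a Laurent polynomial with exponents in $(\rho,1]$. The component $O$ has $(z,\rho)=(0,1)$. Blowing up the point $\xi_0$ of $E$ gives the **child** $(z+\xi_0x^\rho,\rho-1)$, whose point $\xi=\infty$ lies on $E$.

We say that a series $y(x)$ **lies in** $E$ if $\deg(y-z)\le\rho$. Its **direction** in $E$ is the coefficient of $x^\rho$ in $y-z$. For a nonzero polynomial $H$ write
$$H(x,z+\xi x^\rho)=H_E(\xi)\,x^{\deg_EH}+\text{lower powers of }x .$$
Factoring $H$ over the Puiseux series gives the usual counting rule (compare [KL] and [AA]):

**(TR1)** The multiplicity of $\xi_0$ in $H_E$ is the number $j$ of roots of $H$ with direction $\xi_0$ in $E$. If all these roots lie in the corresponding child $E'$, then $\deg_{E'}H=\deg_EH-j$.

Let $f$ be a general linear combination of $1,P,Q$, and put $h(E)=\deg_Ef$. The curve $f=0$ crosses the boundary transversally. So $f$ has $n_E$ roots in each dicritical $E$, and one more root, which has a general direction in $V$. We have $h(O)=d$ and $h(V)=\mu$.

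For a dicritical $E$ we have $h(E)=0$. Thus $F$ is polynomial in the chart $(t,\xi)$, and $E$ has no children. Every other component is $V$, or an ancestor of $V$ or of a dicritical, and so has $h>0$. Consequently, for $q\in\mathbb C^2$, the fiber $\overline F^{-1}(q)$ consists of $F^{-1}(q)$ and one point of a dicritical for each branch of $S$ at $q$.

Put
$$r(E)=2h(E)-1-\rho(E)-\deg_EJ.$$
Suppose that a child $E'$ of $E$ contains $i$ roots of $f$, and contains all the $j$ roots of $J$ having its direction. Then (TR1) gives
$$h(E')=h(E)-i,\qquad r(E')=r(E)+1-2i+j.\tag{TR2}$$
In the chart of a dicritical, the jacobian of $F$ is $-t^{r(E)-1}(J_E(\xi)+O(t))$. Call a point $\xi_0$ of $E$ **plain** if $J_E(\xi_0)\ne0$, that is, if it is not the direction of a root of $J$.

**Lemma (TR3).** *A plain point of $E$ is isolated in its fiber. If the corresponding branch of $S$ is smooth, then $\overline F$ has the local form $(u,t)\mapsto(u,t^{r(E)})$. If the branch has multiplicity two, then the local degree is less than $2r(E)$.*

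*Proof.* A contracted curve lies in the zero set of the jacobian, which locally is $E$. This proves the first assertion.

For a smooth branch, suitable coordinates give $\overline F=(u,t^kg)$ with $g(u,0)\not\equiv0$. Comparing jacobians shows that $k=r(E)$ and that $g$ is a unit.

For a branch of multiplicity two, write $\overline F=(\varphi,\psi)$ in general affine coordinates centered at the image point. The germ $\varphi$ is reduced, since a multiple factor would divide the jacobian. The Lê–Greuel formula [Gr] for local intersection numbers reads
$$(\varphi,\operatorname{Jac}(\varphi,\psi))=\operatorname{Milnor}(\varphi)+(\varphi,\psi)-1 .$$
Its left side is $2(r(E)-1)$, and $(\varphi,\psi)$ is the local degree. ∎

By semicontinuity, the local degree at any point of $E$ which is isolated in its fiber is at least $r(E)$. The local degrees at the isolated points of a fiber add up to at most $\mu$, with equality exactly when these points form the whole fiber. We record two consequences.

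**(TR4)** If $S_E$ meets $\Omega$, then $r(E)<\mu$. Otherwise almost all of $S_E$ would be missed.

**(TR5)** Let $q$ be a missed point of multiplicity two on $S$, with only plain points over it. If $q$ has two branches, coming from $E$ and $E'$ (possibly equal), then $r(E)+r(E')=\mu$. If it has one branch, coming from $E$, then $2r(E)>\mu$.

## Section 5: Clusters

Group the dicriticals according to the point of $V$ at which they are joined to $V$ in the boundary tree. We call these groups **clusters**. For a cluster $T$, let $\xi_T$ be that point, let $S_T=\bigcup_{E\in T}S_E$, and let $s_T=\deg S_T$. The cluster is **upper** if $\xi_T=\infty$, and **lower** otherwise.

The nondicritical components other than $V$ are contracted, and $V$ maps bijectively to the line at infinity. So each component of $S_T$ has a single branch at infinity, centered at $p_T=\overline F(\xi_T)$, and the points $p_T$ are distinct. For a lower cluster, a root along which $F$ tends to $p_T$ must lie in $V$ with direction $\xi_T$.

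**Lemma (CL1).** *We have $r(V)=0$. For each lower cluster $T$, exactly $2s_T$ roots of $J$ have direction $\xi_T$ in $V$. An upper cluster $T$ exists exactly when $V\ne O$. In that case $s_T\ge\mu$, and at most $2s_T-1$ roots of $J$ lie outside $V$.*

*Proof.* Since $n_V=1$, the leading term of $F$ in the chart of $V$ is
$$x^\mu\,G(\xi)\,(l_1(\xi),l_2(\xi)),$$
where $l_1,l_2$ are linearly independent of degree at most one. By (TR1) applied to $f$, the zeros of $G$ are the finite points $\xi_T$, with multiplicities $s_T$. The jacobian of this leading term with respect to $(x,\xi)$ is a nonzero constant times $x^{2\mu-1}G^2$. Hence $r(V)=0$ and $J_V$ is proportional to $G^2$.

If $V=O$ there is no upper cluster. Suppose $V\neq O$, so that $\rho(V)\le0$. In the sum $\mu=h(V)=\sum\max(\rho(V),\deg(y_i-z))$ over the roots of $f$, a root in $V$ contributes at most $0$, and any other root at most $1$. So there is an upper cluster $T$, with $s_T\ge\mu$. Since $O$ is contracted, the forms of degree $d$ in $P$ and $Q$ are linearly dependent, and $\deg J\le 2d-3$. Exactly $2(s-s_T)$ roots of $J$ lie in $V$, which leaves at most $2s_T-1$. ∎

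Let $\delta_q$ be the delta invariant of the projective closure of $S$ at $q$. Define the **defects**
$$\alpha(T)=2s_T-|\Omega\cap S_T\setminus\operatorname{Sing}S|,\qquad\beta(T)=\delta_{p_T}-|T|+1 .$$
For an affine singular point $q$ of $S$, put $\varepsilon(q)=\delta_q-1$ if $q\in\Omega$, and $\varepsilon(q)=\delta_q$ otherwise. By (RE3) and (CL1) we have $\alpha(T)\ge0$, and $\alpha(T)\ge1$ for the upper cluster. The other defects are clearly nonnegative.

Let $\tau$ be the number of clusters. All components of $S$ are rational, so the genus formula gives
$$\sum_{q\in\mathbb C^2}\delta_q=\frac{s(s-3)}2+\tau-\sum\beta(T).\tag{CL2}$$
Adding the smooth points of $\Omega$ to its singular points, we get
$$|\Omega|=\binom d2+\tau-\sum\alpha(T)-\sum\beta(T)-\sum\varepsilon(q).\tag{CL3}$$
Our task is therefore to find one unit of defect for each cluster.

Call $T$ **tight** if $\alpha(T)=\beta(T)=0$. A tight cluster is lower. All the $2s_T$ roots of $J$ with direction $\xi_T$ lie in its dicriticals, and their values are distinct points of $\Omega\setminus\operatorname{Sing}S$. In particular, the points of these dicriticals over $\operatorname{Sing}S$ or over $F(\mathbb C^2)$ are plain. The equation $\beta(T)=0$ says that $p_T$ is a smooth point or a node. This leaves two types.

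**Type I.** Here $T=\{E\}$. By (TR2), each step from $V$ to $E$ lowers $h$ by $n_E$ and raises $r$ by $1$. Thus
$$\mu=n_E\,r(E),$$
and $n_E\ge2$ by (TR4). If $n_E=2$, we call $T$ a **tight conic**.

**Type II.** Here $T=\{E_1,E_2\}$. One branch at $p_T$ is transversal to the line at infinity, so we may take $n_{E_1}=1$. Put $e=n_{E_2}$. Let $W$ be the last common ancestor of $E_1$ and $E_2$. Suppose it is $\ell\ge1$ steps from $V$, and put $h=h(W)$. Then $E_1$ is $h$ steps from $W$, and $E_2$ is $h/e$ steps from $W$. Let $j_i$ be the number of roots of $J$ in $E_i$, and put $\sigma_1=j_1-1$ and $\sigma_2=j_2-2e+1$. By (TR2),
$$\mu=h+\ell(e+1),\quad r(E_1)=\ell+h\sigma_1,\quad r(E_2)=\ell+\frac he\sigma_2,\quad\sigma_1+\sigma_2=2.\tag{CL4}$$
We call $T$ **heavy** if some $r(E_i)$ exceeds $\mu/2$.

A tight cluster which is neither heavy nor a tight conic is **light**.

**Lemma (CL5).** *For a light cluster $T$ there is an affine singular point $q$ of $S_T$ with $\varepsilon(q)\ge1$.*

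*Proof.* In Type I, the rational curve $S_T$ has degree at least three and is smooth at infinity. So it has an affine singular point $q$. If $\varepsilon(q)=0$, then (TR5) gives $\mu\le2r(E)$, which is false.

In Type II, $e=1$ would give $r(E_1)+r(E_2)=\mu+h$, and $T$ would be heavy. So $e\ge2$, and the two components meet at an affine point $q$. Also $r(E_1)\ne r(E_2)$, since equality would require $(e+1)\sigma_1=2$. If $\varepsilon(q)=0$, then $r(E_1)+r(E_2)=\mu$ by (TR5), and again $T$ would be heavy. ∎

**Lemma (CL6).** *For a tight conic $T$ there is a point $q\in S_T\cap\operatorname{Sing}S$ with $\varepsilon(q)\ge1$ which lies on no other tight conic.*

*Proof.* Suppose not. Choose affine coordinates in which $S_T$ is the parabola $w_1=w_2^2$. Put $\gamma(u)=(u^2,u)$ and $r=\mu/2$.

*Step 1: the resultant on the parabola.* Let $q\in S_T\cap\operatorname{Sing}S$. We claim that $q$ is missed and that, for $k\ge1$, the restriction of $R_k$ to $S_T$ vanishes at $q$ to order at least the intersection number of $S_T$ with the rest of $S$.

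This is clear if $\varepsilon(q)=0$, since then $q$ is a missed node. Otherwise $q$ lies on a second tight conic. The two plain points over $q$ each have local degree $r$, so they form the whole fiber. Thus $q$ is missed and lies on no third branch. For general $w$ near $q$ we have
$$R(w,x)=R_0(w)\prod_j(1-xt_j),$$
where the $t_j$ are the values of $1/x$ on $F^{-1}(w)$. They fall into two groups of $r$, one near each plain point. By (TR3), the elementary symmetric functions of each group are holomorphic near $q$ and vanish on the corresponding conic. So each $R_k$ with $k\ge1$ lies in the local ideal generated by the equations of the two conics. This proves the claim.

These points supply $2(s-2)$ common zeros of the polynomials $R_k\circ\gamma$ with $k\ge1$, and tightness sup, plies four more. The polynomials have degree at most $2s$, so they are proportional to one another. For general $u$, the fiber $F^{-1}(\gamma(u))$ has $\mu-r=r$ points counted with multiplicity. Their $x$-coordinates are therefore the solutions of an equation
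$$p(x)=\kappa(u),$$
where $p$ is a fixed monic polynomial of degree $r$, and $\kappa$ is a rational function with at least four poles. In particular these $r$ points are distinct.

*Step 2: the fibers over the parabola are orbits.* Let $\sigma$ be multiplication by a primitive $r$-th root of unity. We show that, for a suitable origin in the source, the fibers of Step 1 are orbits of $\sigma$. We may assume $r\ge2$.

The power sums of order less than $r$ of the $x$-coordinates do not depend on $u$. This holds for every general linear form $x$. Hence the sum over the fiber of any polynomial of degree less than $r$ is independent of $u$. Put the origin at the common centroid.

Take three values of $u$ with the same general value of $\kappa$. Write their fibers as $\{(x_i,y_i)\}$, $\{(x_i,y_i')\}$ and $\{(x_i,y_i'')\}$. We have $\sum x_i^k(y_i-y_i')=0$ for $0\le k\le r-2$, so
$$y_i-y_i'=c/p'(x_i)\quad\text{with }c\ne0.$$
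We also have $\sum x_i^k(y_i^2-y_i'^2)=0$ for $0\le k\le r-3$. By Lagrange interpolation, $y_i+y_i'$ is then a polynomial of degree at most one in $x_i$. The same is true for the other two pairs, hence for $y_i$ and $y_i'$ separately.

Thus $1/p'(x_i)=ax_i+b$ for all $i$, and so
$$(ax+b)p'(x)-1=ra\,(p(x)-\kappa).$$
Here $a\neq0$ because $r\ge2$. Solving, and using that the centroid is zero, we get $p=x^r+\text{constant}$. So the $r$-th power of every general linear form is constant on the fiber. Hence the fiber is an orbit of $\sigma$.

*Step 3: $F\circ\sigma=F$.* No curve is contracted to a point $q$ of $S_T$. Indeed, such a $q$ would not be missed, so it would be smooth on $S$. A place at infinity of the curve would then give a root of $J$ in the dicritical of $T$ with value $q$, contrary to tightness.

By Steps 1 and 2, the curve $Z=\{P=Q^2\}$ is therefore reduced and $\sigma$-invariant, and $F\circ\sigma=F$ on $Z$. Write $(P-Q^2)\circ\sigma=\lambda^2(P-Q^2)$ with $\lambda\neq0$. Then
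$$(Q\circ\sigma-\lambda Q)(Q\circ\sigma+\lambda Q)=P\circ\sigma-\lambda^2P .$$
We have $\deg Q=d$, since otherwise $O$ would be contracted to $p_T$, although $T$ is lower. So one factor on the left has degree $d$, and the other is constant. Restricting to $Z$, where $Q\circ\sigma=Q$ is nonconstant, gives $Q\circ\sigma=Q$ and $\lambda^2=1$. Hence also $P\circ\sigma=P$.

*Step 4: parity.* The field $\mathbb C(x,y)^\sigma$ is quadratic over $\mathbb C(P,Q)$. So it is generated by a polynomial $A$ with $A^2=B(P,Q)$, where $B$ is squarefree. The line at infinity is totally ramified in $\mathbb C(x,y)$, because $h(V)=\mu$. Therefore $\deg B$ is odd.

No nontrivial power of $\sigma$ fixes an affine curve pointwise. So along a noncontracted irreducible curve, $F$ has ramification index $2$ if the image lies in $\{B=0\}$, and index $1$ otherwise. Such a curve has the same multiplicity in $A$ as in $J$. Contracted curves lie in $\{J=0\}$, and by tightness they have no root with direction $\xi_T$ in $V$. Hence $A$, like $J$, has exactly four roots with that direction.

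Next, the curve $B=0$ does not pass through $p_T$. Indeed, $S_T$ is not one of its components, because $F$ is unramified along $Z$. Any other component through $p_T$ would not lie in $S$, so it would be the closure of the image of a component of $\{J=0\}$. Then $F$ would tend to $p_T$ along a root of $J$, contrary to tightness.

Let $B^+$ be the top form of $B$. In the notation of (CL1),
$$A_V^2=G^{\deg B}B^+(l_1,l_2),$$
and the last factor is nonzero at $\xi_T$. Comparing multiplicities at $\xi_T$ gives $8=2\deg B$. This contradicts the oddness of $\deg B$. ∎

**Lemma (CL7).** *We have $\sum\alpha(T)+\sum\beta(T)+\sum\varepsilon(q)\ge\tau$.*

*Proof.* A cluster which is not tight has $\alpha+\beta\ge1$. Let each light cluster select a point as in (CL5), and each tight conic a point as in (CL6). Suppose $q$ is selected by $k$ light clusters and $c$ tight conics. Then $c\le1$, and $q$ has multiplicity at least $2k+c$. If $k+c\ge2$, this gives
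$$\varepsilon(q)\ge\binom{2k+c}2-1\ge k+c .$$
If $k+c=1$, then $\varepsilon(q)\ge1$ by choice. This proves the Lemma when there is no heavy cluster.

Now let $T=\{E_1,E_2\}$ be heavy, with the notation of (CL4). Components from different clusters meet in the affine plane. Adding local degrees there shows that no other cluster is heavy or a tight conic. So the total defect is at least $\tau-1$. Suppose it equals $\tau-1$.

Then each nontight cluster has $\alpha+\beta=1$, and $\varepsilon(q)$ is exactly the number of clusters selecting $q$. It follows that all affine singular points of $S$ have multiplicity two, and that those on $S_T$ have $\varepsilon=0$.

A dicritical $E\notin T$ has at most one nonplain point over $\operatorname{Sing}S$, since its cluster has $\alpha\le1$. The curve $S_E$ meets both components of $S_T$ in missed nodes. So $r(E)+r(E_i)\le\mu$ for both $i$, with equality for at least one $i$ by (TR5). That is,
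$$r(E)=\mu-\max_ir(E_i)<\mu/2.\tag{CL8}$$

Let $S'$ be the union of the components of $S$ not in $S_T$, and let $s'=\deg S'$. Let $N$ be the number of points of $\Omega\cap\operatorname{Sing}S'$. By (TR5) and (CL8), each of them is the value of a root of $J$. Hence $N\le\sum\alpha$. The genus formula (CL2) for $S'$ gives
$$\frac{s'(s'-3)}2+\tau-1\le\sum\beta+\sum\varepsilon+N=\tau-1-\Bigl(\sum\alpha-N\Bigr).$$
Therefore $s'\le3$. If $s'=3$, then $N=\sum\alpha$. By (CL1) this means that there is no upper cluster, and that every root of $J$ lies in a dicritical and has its value in $\Omega$.

An upper cluster would have degree at least $\mu$, and $\mu\ge3$ by (CL4). So there is none in any case. Hence $V=O$ and $\mu=d=s'+e+2\le e+5$.

A dicritical with $\rho\ge-1$ contains a series $z=ax+b$. On the line $y=z$ the map $F$ is bounded, hence constant. So $z$ is a root of $J$ whose value is not missed. This is impossible in $E_2$, and so $\ell+h/e\ge3$. Then (CL4) gives $3e+\ell\le\mu\le e+5$, whence $e\le2$.

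If $e=2$, then $\ell=1$, $\mu=7$ and $h=4$, so that $r(E_1)+r(E_2)$ is even. But (TR5), at the affine intersection of the two components, says that this sum is $7$.

Thus $e=1$ and $4\le\mu\le6$. Choose coordinates in which $S_{E_i}$ is the line $w_2=c_i$. For every constant $c$, the polynomial $Q-c$ has exactly three roots with direction $\xi_T$ in $V$. In the chart of $E_i$, the restriction of $P$ to $t=0$ has degree one. Computing the jacobian there shows that $Q-c_i$ has $j_i$ roots in $E_i$. Recall that $j_1+j_2=4$.

If $\deg_WQ>0$, then $Q_W=(Q-c_i)_W$ would have at least four zeros, which is too many. So $Q$ restricts to a polynomial on $W$. It takes the two distinct values $c_i$, with multiplicities at least $j_i$. Its derivative thus has at least two zeros, so its degree is three. All three roots of $Q$ therefore lie in $W$, and $0=\deg_WQ=\mu-3\ell$.

We conclude that $\mu=6$, $\ell=h=2$ and $s'=3$. By (TR4) and (CL4), $r(E_1)=r(E_2)=4$. By (CL8), every other dicritical has $r=2$.

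Consider the three roots of $f$ in these other dicriticals. Suppose they lie in a single component with $\rho=-1$. Then that component has $h=0$ and is dicritical. As above, it contains a root of $J$ whose value is not missed, which is excluded when $s'=3$.

So one of the three roots is alone in its component with $\rho=-1$. The parent $E_0$ of that component has $r(E_0)=1$ and $h(E_0)\ge3$. The dicritical containing the root is $h(E_0)$ steps from $E_0$, and by (TR2) each step changes $r$ by the same integer. Hence $2\equiv1\pmod{h(E_0)}$, which is absurd. ∎

## Section 6: Missed Points in the Plane

**Theorem (MP1).** *A dominant polynomial map $\mathbb C^2\to\mathbb C^2$ of degree at most $d$ misses at most $\binom d2$ isolated points. For every even $d\ge6$ we have $M_2(d)=\binom d2$. For every odd $d\ge3$ we have $M_2(d)\ge\binom d2-1$.*

*Proof.* We may take the degree to be exactly $d$. We saw in Section 4 that $s\le d-1$. If $s\le d-2$, the bound is (RE4). If $s=d-1$, it follows from (CL3) and (CL7). The lower bounds are given by the next two Examples. ∎

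**Example (MP2).** Let $d=2k+4$ with $k\ge1$. Let $p(x)$ be a general polynomial of degree $k-1$, and let $c$ be a general constant. Put
$$Y=p(x)y+c,\qquad L=2x^2+(x^3-1)Y,$$
$$Q=(x^3-1)Y^2+5x^2Y+6x,\qquad P=L-xQ.$$
Then $F=(P,Q)$ has degree $d$, and $(x^3-1)Q=L^2+x^2L-6x$. So the $x$-coordinate of any preimage of $w$ is a zero of
$$g_w(x)=(w_2^2+w_1)x^2+(2w_1w_2-6)x+(w_1^2+w_2).$$
We regard $g_w$ as having two zeros in $\mathbb P^1$. Its three coefficients have no common zero, even at infinity. So $w\mapsto g_w$ extends to a finite morphism $\mathbb P^2\to\mathbb P^2$ of degree four. It sends the line at infinity to quadratics with a double zero.

For $a\in\mathbb P^1$ with $a^3\ne1$, let $C_a$ be the conic $g_w(a)=0$. If $a$ is finite and $p(a)\ne0$, the line $x=a$ maps onto $C_a$. If $p(a)=0$, it maps to a single general point of $C_a$. For $\omega^3=1$ we have
$$g_w(\omega)=(w_1+\omega w_2-2\omega^2)(w_1+\omega w_2+3\omega^2).$$
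The line $x=\omega$ maps onto the first of these two parallel lines. Let $C_\omega$ be the second.

Let $\Lambda$ consist of $\infty$, the cube roots of unity, and the zeros of $p$. The curves $C_a$ with $a\in\Lambda$ are $k$ conics and three lines. The missed points are exactly the $w$ for which both zeros $a,b$ of $g_w$ lie in $\Lambda$ and $w\in C_a\cap C_b$. The $k-1$ images of contracted lines are not among these, by the choice of $c$. We count them according to the pair $\{a,b\}$.

* Two of the lines meet in one point. The line $C_\omega$ meets $C_\infty$ where $w_2^2-\omega w_2-3\omega^2=0$, which gives two points.
* On $C_a$, the second zero of $g_w$ is a function of degree $2\deg C_a$. So for general $b$, the set $C_a\cap C_b$ has $2\deg C_a$ points, all of them affine.
* The zero $\omega$ is double at exactly one point of $C_\omega$, given by $8\omega^2w_2+12=0$.
* The zero $\infty$ is double at the three simple solutions of $w_1=-w_2^2$, $w_2^3=-3$. Hence a general $a$ is a double zero at three affine points, the fourth point of that fiber being at infinity.

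The image of $F$ is therefore the complement of
$$3+6k+4\binom k2+3+3k=\binom d2$$
points. For instance,
$$\bigl(-x(x^3-1)y^2-(4x^3+1)y-4x^2,\ \ (x^3-1)y^2+5x^2y+6x\bigr)$$
has degree six and misses exactly fifteen points.

**Example (MP3).** Let $d=2k+3$ with $k\ge0$. Take $Y=p(x)y+c$ as before, now with $\deg p=k$, and put
$$Q=Y(x-Y),\qquad P=x(Q-1)+2Y .$$
This map has degree $d$. The role of $g_w$ is played by
$$(w_2^2-1)x^2-2w_1w_2x+w_1^2+4w_2,$$
whose coefficients again have no common zero in $\mathbb P^2$. The set $\Lambda$ now consists of $\infty$ and the zeros of $p$.

As in (MP2), each pair of distinct elements of $\Lambda$ gives four missed points. The zero $\infty$ is double at the two points $(0,\pm1)$. A general $a$ is a double zero at the three points of $C_a$ given by $Y(a-Y)(a-2Y)=a$. So the image is the complement of
$$4\binom{k+1}2+2+3k=\binom d2-1$$
points.

## Section 7: Missed Points in Space

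**Theorem (MS1).** *Fix $n\ge2$. There is a constant $K_n$ such that, for all $d\ge n+2$,*
$$\binom{d-2}{n}(d-1)^{n(n-2)}\ \le\ M_n(d)\ \le\ \frac{d^{n(n-1)}}{n!}+K_n\,d^{(n-1)^2}.$$

*Proof.* The lower bound is Example (MS2) below. For the upper bound put $D=d^{n-1}$. We may assume $S\ne\emptyset$. Let $g$ be a reduced equation of $S$. By (AV1), $\deg g\le D$.

We first count the points of $\Omega\cap U$. We claim that every irreducible variety $Z$ of dimension $k$ satisfies
$$\sum_{q\in\Omega\cap U}\operatorname{mult}_qZ\le\frac{D^k}{k!}\deg Z .$$
This is clear if $k=0$, or if $Z$ avoids $U$. Otherwise choose a partial derivative $g'$ of $g$, of order $m(Z)$, which does not vanish identically on $Z$. By (AV3), $g'$ vanishes to order at least $k$ at each $q\in\Omega\cap U\cap Z$. The cycle cut on $Z$ by $g'$ has degree at most $D\deg Z$. Its multiplicity at such a point $q$ is at least $k\operatorname{mult}_qZ$ [Fu, §12.4]. The claim follows by induction on $k$. Taking $Z=\mathbb C^n$ gives
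$$|\Omega\cap U|\le D^n/n!.$$

The points of $\Omega\setminus U$ are asymptotic values on $\{J=0\}$. By (AV1), they lie in an algebraic set of dimension at most $n-2$ and degree at most $n^2D$. So it suffices to prove that every irreducible $Z$ of dimension $k$ satisfies
$$|\Omega\cap Z|\le(n2^nD)^k\deg Z.$$

Assume that $k\ge1$ and that $Z$ meets $\Omega$. Then some component $V'$ of $F^{-1}(Z)$, of dimension $k'\ge k$, dominates $Z$. Let $\Pi$ be a general affine subspace of dimension $n-k'$. The points of $V'\cap\Pi$ give isolated solutions of $w=F(z)$ on $\Pi\times Z$. These equations have bidegree $(d,1)$, so Bézout's inequality gives
$$\deg V'\le\binom{n-k'+k}{k}d^{\,n-k'}\deg Z\le2^nd^{\,n-k}\deg Z .$$
A component $V$ of a general $k$-dimensional linear section of $V'$ still dominates $Z$, and $\deg V\le\deg V'$. The points of $\Omega\cap Z$ are asymptotic values on $V$. By (AV1), they lie in a set of dimension at most $k-1$ and degree at most $n2^nD\deg Z$. Induction on $k$ finishes the proof. ∎

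**Example (MS2).** Let $y_0,\dots,y_{n-1}$ be the source coordinates, and let $p$ be a general polynomial of degree $d-2$. Put
$$c_i=y_i+y_{i-1}^{\,d-1}\quad(1\le i\le n-2),\qquad c_{n-1}=p(y_{n-2})\,y_{n-1}+c,$$
where $c$ is a constant. Identify the target with the space of monic polynomials of degree $n$ in $T$, and define
$$F(y_0,\dots,y_{n-1})=(T-y_0)(T^{n-1}+c_1T^{n-2}+\dots+c_{n-1}).$$
This map has degree at most $d$.

Consider a target polynomial with zeros $u_1,\dots,u_n$. Setting $y_0=u_i$ determines $c_1,\dots,c_{n-1}$, and then successively $y_1,\dots,y_{n-2}$. Write $\theta_i(u)$ for the resulting value of $y_{n-2}$. The remaining equation, for $y_{n-1}$, is unsolvable exactly when $p(\theta_i)=0$ and $c_{n-1}\ne c$.

Each $c_j$ has degree $j<(d-1)^j$ in $u$. So the leading form of $\theta_i$ is $\pm u_i^{(d-1)^{n-2}}$. Hence $\Theta=(\theta_1,\dots,\theta_n)$ is a finite map of degree $(d-1)^{n(n-2)}$, and it commutes with permutations of the coordinates.

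Only finitely many $u$ satisfy $p(\theta_i)=0$ for all $i$. For general $c$, the corresponding polynomials are exactly the missed points. Since $p$ is general, every ordered $n$-tuple of distinct zeros of $p$ is a regular value of $\Theta$. The symmetric group acts freely on the preimages of these tuples. So $F$ misses finitely many points, and at least
$$\binom{d-2}{n}(d-1)^{n(n-2)}$$
of them.
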